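\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\setlist[enumerate,1]{label=(\arabic*)}

\renewcommand{\bar}{\overline}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\KA}{{\mathfrak A}}
\newcommand{\LC}{{\mathsf C}}
\newcommand{\FPC}{{\mathsf{FPC}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\nm}{name}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Canonisation and Definability for Hypergraphs and\\ Relational Structures of Bounded Width}
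\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that fixed-point logic with counting captures polynomial time on every class of hypergraphs of bounded rank width, with no restriction on the size of the edges. The same holds for every class of relational structures obtained from trees by a monadic second-order transduction. We measure width by the Hessian matrix of the edge polynomial, and show that the Weisfeiler--Leman algorithm of dimension $O(k)$ identifies all hypergraphs of Hessian width $k$. This is optimal up to the constant factor.
\end{abstract}

\section{Introduction}

A finite structure has small width if it can be taken apart recursively in such a way that little information crosses each cut. For graphs, this is made precise by the rank width of Oum and Seymour~\cite{oumsey06}. The idea is not tied to binary relations. A graph class has bounded rank width exactly if it is contained in the image of the class of trees under a monadic second-order (MSO) transduction~\cite{coueng12}, and this condition makes sense for relations of any arity~\cite{blucou06}. It holds, for example, for cyclic orders and for the betweenness and quartet relations of trees. Boja\'nczyk~\cite{boj23} extended rank width to hypergraphs with arbitrarily large edges. Here the examples include all MSO-definable families of vertex sets in graphs of bounded rank width, and the bases or circuits of matroids of bounded branch width that are representable over a fixed finite field~\cite{hli06}.

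Grohe and Schweitzer~\cite{grosch15} gave the first polynomial time isomorphism test for graphs of bounded rank width, based on tangles and permutation groups. They asked whether time $n^{O(k)}$ suffices, whether the Weisfeiler--Leman algorithm can replace the group theory, and how far such results extend beyond the cut rank function of a graph. Grohe and Neuen~\cite{groneu23} settled the first two questions. They showed that graphs of rank width $k$ have Weisfeiler--Leman dimension at most $3k+4$, and that fixed-point logic with counting ($\FPC$) captures polynomial time on them. Together with Grohe's theorem for graphs with excluded minors~\cite{gro17}, this is one of the main positive results in the search for a logic capturing polynomial time. Later work has bounded the number of rounds~\cite{levromsie23} and lowered the dimension to $3k+1$~\cite{kal26}. All these results on rank width concern graphs. They do not extend to higher arity by passing to incidence graphs, because already the incidence graphs of complete graphs have unbounded rank width.

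We remove the restriction on the arity altogether. We prove that $\FPC$ defines canonisation, and hence captures polynomial time, on every class of hypergraphs of bounded rank width (Theorem~\ref{theo:main}) and on every MSO transduction of trees (Theorem~\ref{theo:rel}). The parameter we work with is the \emph{Hessian width}: the branch width of the cut rank function of the matrix of second derivatives of $\sum_e\prod_{v\in e}x_v$. For a graph this matrix is the adjacency matrix, and for hypergraphs without parallel edges, Hessian width and rank width are bounded in terms of each other. We show that hypergraphs of Hessian width $k$ have Weisfeiler--Leman dimension $O(k)$, with a constant that does not depend on the size of the edges. The theorem concerns definability on tree-like structures; it does not improve the running time for general graph isomorphism.

Two difficulties arise that are absent for graphs. The proof in~\cite{groneu23} complements edges so that a cut of low rank becomes a union of connected components. A hyperedge, however, may meet any number of components, and there is no evident analogue of this operation. Moreover, the interaction across a cut is no longer described by adjacency to a few vertices. We deal with both by observing that a cut of Hessian rank $\ell$ imposes a system of differential equations on the edge polynomial. Near a suitable base point, the solution is determined by its restrictions to the two sides (Lemma~\ref{lem:glue}). A generic base point would do, but a logic cannot choose one. We show that $\ell$ edges suffice to define a base point (Lemma~\ref{lem:pin}). This gives short descriptions of partial edges, which can be composed along an arbitrarily long chain of cuts without looking at the hypergraph.

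Several ingredients come from earlier work. The rank of a mixed Hessian was used by Abelson~\cite{abe80} to measure the information exchanged between two processors. The description of cuts of minimum rank by a directed graph goes back to Cunningham~\cite{cun82} for rank one; see~\cite{lowrank} for a recent use in logic. Lemma~\ref{lem:split} is a definable form of the splitting argument of~\cite{oumsey06}. The overall plan, dynamic programming over all pieces definable from few parameters, follows~\cite{grosch15,groneu23}.

Section~\ref{sec:prel} collects the background, and Section~\ref{sec:hess} compares Hessian width with rank width. In Section~\ref{sec:tight} we study the cuts along which we decompose. Section~\ref{sec:sig} is the algebraic core of the paper. The canonisation is carried out in Section~\ref{sec:canon} and transferred to relational structures in Section~\ref{sec:rel}.

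\section{Hypergraphs, Connectivity Functions, and Counting Logics}
\label{sec:prel}

A \emph{hypergraph} $G$ has a finite vertex set $V$ and a finite edge set $E$, both of which we assume to be nonempty. Every edge $e$ has a set of vertices, which we also denote by $e$. Parallel edges are allowed, and $m(Y)$ is the number of edges with vertex set $Y$. We let $N:=|V|+|E|$, and we write $\bar X:=V\setminus X$ and $[n]:=\{1,\ldots,n\}$. As a logical structure, $G$ is its incidence graph on $V\cup E$ with a unary predicate for $V$.

Let $X\subseteq V$. The \emph{connection matrix} of $X$ is
\[
M_X:=\big(m(Y\cup Z)\big)_{Y\subseteq X,\;Z\subseteq\bar X}.
\]
For $Y,Y'\subseteq X$ we write $Y\equiv_XY'$ if the rows $Y$ and $Y'$ of $M_X$ are equal. A \emph{trace on $X$} is a set $e\cap X$ with $e\in E$. The traces index the nonzero rows, so a set equivalent to a trace is a trace.

\begin{lem}\label{lem:cong}
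Let $X$ be the disjoint union of $X_1,\ldots,X_q$, and let $Y_i\equiv_{X_i}Y_i'$ for all $i\in[q]$. Then $\bigcup_iY_i\equiv_X\bigcup_iY_i'$.
\end{lem}

\begin{proof}
For $Z\subseteq\bar X$, replacing one $Y_i$ at a time by $Y_i'$ does not change $m(Y_1\cup\ldots\cup Y_q\cup Z)$.
\end{proof}

A \emph{connectivity function} on $V$ is a map $\kappa\colon2^V\to\NN$ with $\kappa(\emptyset)=0$, $\kappa(X)=\kappa(\bar X)$, and
\[
\kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y).
\]
In particular, both $\kappa(X\cap Y)$ and $\kappa(X\setminus Y)$ are at most $\kappa(X)+\kappa(Y)$. A \emph{branch decomposition} of $V$ is a tree with leaf set $V$ whose inner nodes have degree $3$. Each tree edge splits $V$ into two sides $X,\bar X$. The \emph{branch width} of a symmetric function $\kappa$ is the least $k$ such that, in some branch decomposition, all sides $X$ satisfy $\kappa(X)\le k$. If $G$ has no parallel edges, its \emph{rank width} is the branch width of $X\mapsto\rk_{\mathbb F_2}(M_X)$; see~\cite{boj23}.

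By $\LC^c$ we denote first-order logic with counting quantifiers and $c$ variables. It \emph{identifies} a structure if every structure satisfying the same $\LC^c$-sentences is isomorphic to it. Two structures satisfy the same $\LC^{c}$-sentences if and only if the $(c-1)$-dimensional Weisfeiler--Leman algorithm does not distinguish them~\cite{cfi92}. We refer to~\cite{gro17,ott97} for $\FPC$. It \emph{defines canonisation} on a class if some $\FPC$-interpretation maps every structure in the class to an isomorphic copy on an initial segment of the numbers. In that case, by the Immerman--Vardi Theorem, $\FPC$ \emph{captures polynomial time} on the class: every isomorphism invariant polynomial time property agrees on the class with an $\FPC$-sentence.

\subsection{Computing with Tables}

To treat both logics at once, we describe our constructions as programs of the following kind. A \emph{table} is a map from $(V\cup E)^c$ to binary strings. A \emph{program with $c$ variables} starts with the table of atomic types. It can
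\begin{itemize}
\item permute or identify the arguments of a table;
\item apply a polynomial time function entrywise to several tables;
\item \emph{aggregate} in the $i$th argument: the new entry at $\bar a$ is the sorted list, with repetitions, of the entries at the $N$ tuples that agree with $\bar a$ outside position $i$.
\end{itemize}
It may contain loops that are repeated a number of times given by a polynomial in $N$, and all entries must have polynomial length. The output is the entry of a table that has been aggregated in all arguments. The next lemma is standard (see~\cite{ott97}).

\begin{lem}\label{lem:prog}
A program with $c$ variables has the same output on any two hypergraphs that satisfy the same $\LC^c$-sentences. Furthermore, its output is definable in $\FPC$.
\end{lem}

\begin{proof}
By induction along the computation, tuples of the same $\LC^c$-type have the same entries. For aggregation, this holds because the type of $\bar a$ determines how many of the $N$ tuples involved have each type.

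In $\FPC$, we represent a table by the relation between tuples and the bits of their entries. Entrywise operations are definable by the Immerman--Vardi Theorem. The position of a string in a sorted list is obtained by comparing and counting, and loops become fixed points with a stage counter.
\end{proof}

Using $j$ spare variables, a program can quantify over $j$-tuples, and it can form the minimum, the sum, or the set of the entries indexed by $j$-tuples. With a loop and a constant number of spare variables, it can compute reachability in a directed graph and the lengths of longest paths between its strongly connected components.

\section{The Hessian Rank Function}
\label{sec:hess}

We fix a hypergraph $G$ and take a variable $x_v$ for each vertex $v$. We write $x^Y:=\prod_{v\in Y}x_v$ and $\partial_v:=\partial/\partial x_v$. The \emph{edge polynomial} of $G$ and its \emph{Hessian} are
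\[
P:=\sum_{e\in E}x^e,\qquad H:=(\partial_u\partial_vP)_{u,v\in V}.
\]
By $H[A,B]$ we denote the submatrix with rows $A$ and columns $B$. From now on, we let
\[
\kappa(X):=\rk H[X,\bar X],
\]
where the rank is taken over the field $\QQ(x)$ of rational functions. The matrix $H$ is symmetric, and like every matrix it satisfies
\[
\rk H[A\cap A',B\cup B']+\rk H[A\cup A',B\cap B']\le\rk H[A,B]+\rk H[A',B']
\]
(see~\cite{oumsey06}). Hence $\kappa$ is a connectivity function. Note that $\kappa(\{v\})\le1$ for all $v$. The \emph{Hessian width} $\hw(G)$ is the branch width of $\kappa$. For a graph, it is the rank width over $\QQ$ studied in~\cite{oumsaevat14}.

\begin{lem}\label{lem:compare}
For all $X\subseteq V$ we have $\kappa(X)\le\rk_\QQ(M_X)\le2^{2^{\kappa(X)}}$.
\end{lem}

\begin{proof}
Write $P=\sum_{Z\subseteq\bar X}P_Z\,x^Z$ with polynomials $P_Z$ in the variables of $X$. Their $\QQ$-linear span $W$ has dimension $r:=\rk_\QQ(M_X)$. Thus $P$ is a sum of $r$ products $gh$, where $g$ only has variables in $X$ and $h$ only has variables in $\bar X$. Each product contributes a matrix of rank at most $1$ to $H[X,\bar X]$. This proves the first inequality.

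For the second, let $T\subseteq\bar X$ index a column basis of $H[X,\bar X]$. Write $\nabla g:=(\partial_ug)_{u\in X}$ and $\partial_I:=\prod_{v\in I}\partial_v$. Let $U$ be the $\QQ(x)$-span of the vectors $\nabla\partial_IP$ with $I\subseteq T$. Then $\dim U\le2^{\kappa(X)}$.

As $P$ is multilinear, the product rule shows that $U$ is closed under applying $\partial_t$ to all coordinates, for every $t\in T$. For every $v\in\bar X$, the column $\nabla\partial_vP$ lies in $U$, and therefore $\partial_v\nabla\partial_IP=\partial_I\nabla\partial_vP\in U$ for all $I\subseteq T$. So $U$ is closed under $\partial_v$ as well. It follows that
\[
\nabla\partial_JP=\sum_{J\subseteq Z\subseteq\bar X}x^{Z\setminus J}\,\nabla P_Z\in U
\]
for all $J\subseteq\bar X$. By downward induction on $Z$, all $\nabla P_Z$ lie in $U$. Hence $\nabla g\in U$ for all $g\in W$.

Fix a monomial order and choose a basis of $W$ whose leading monomials are distinct. Suppose that the leading exponent vectors of $d$ basis elements $g_1,\ldots,g_d$ are linearly independent, and select $d$ coordinates on which they remain so. In the corresponding minor of $(x_u\partial_ug_i)_{u,i}$, the product of the leading monomials has a nonzero coefficient. So the $\nabla g_i$ are independent, and $d\le\dim U$. The $r$ leading exponent vectors are therefore distinct $\{0,1\}$-vectors in a space of dimension at most $2^{\kappa(X)}$. A space of dimension $d$ contains at most $2^d$ such vectors.
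\end{proof}

A $\{0,1\}$-matrix of rank $a$ over $\mathbb F_2$ has rank between $a$ and $2^a$ over $\QQ$. This yields the following.

\begin{cor}\label{cor:equiv}
A class of hypergraphs without parallel edges has bounded rank width if and only if it has bounded Hessian width.
\end{cor}

\section{Tight Sets and Blocks}
\label{sec:tight}

A \emph{base pair} of \emph{length} $\ell\ge0$ is a pair $(S,T)$ of $\ell$-tuples of vertices, with $2\ell$ distinct entries, such that $\det H[S,T]\neq0$. The empty determinant is $1$. We also write $S$ and $T$ for the sets of entries. A set $X$ is \emph{tight} for $(S,T)$ if $S\subseteq X\subseteq\bar T$ and $\kappa(X)=\ell$. Every set $X$ is tight for some base pair, given by a largest nonsingular submatrix of $H[X,\bar X]$.

Let $R:=V\setminus(S\cup T)$. We define a directed graph on $R$ with an arc $(u,v)$ whenever $(Su,Tv)$ is a base pair. Its strongly connected components are the \emph{blocks} of $(S,T)$. The \emph{height} of a block is the length of a longest path that starts at it in the acyclic graph of blocks. For $U\subseteq V$, we let $\cl(S,T,U)$ consist of $S$ and all vertices reachable from $U\cap R$.

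\begin{lem}\label{lem:blocks}
Let $(S,T)$ be a base pair of length $\ell$.
\begin{enumerate}
\item A set $X$ with $S\subseteq X\subseteq\bar T$ is tight if and only if no arc leaves $X\setminus S$.
\item If $X$ is tight, then $X\setminus S$ is a union of blocks. If $C_1,\ldots,C_q$ lists these blocks by nondecreasing height, then $S\cup C_1\cup\ldots\cup C_j$ is tight for $0\le j\le q$.
\item Every block $C$ satisfies $\kappa(C)\le2\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $H[X,\bar X]$ has rank $\ell$ if and only if the Schur complement of $H[S,T]$ in it vanishes. The entry of this complement at $u\in X\setminus S$ and $v\in\bar X\setminus T$ is $\det H[Su,Tv]/\det H[S,T]$. This proves (1). Assertion (2) follows, because arcs between distinct blocks decrease the height. For (3), note that $C$ is the difference of the tight sets $\cl(S,T,C)$ and $\cl(S,T,C)\setminus C$.
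\end{proof}

Passing to blocks may thus double the value of $\kappa$. The next lemma brings it down again. It is the only place where we use a branch decomposition.

\begin{lem}\label{lem:split}
Let $k\ge1$ and $\hw(G)\le k$. For every $X\subseteq V$ there are a base pair $(S',T')$ of length at most $k$ and a set $U$ of size at most $\kappa(X)$ such that $Z:=\cl(S',T',U)$ satisfies
\[
\kappa(X\cap Z),\ \kappa(X\setminus Z)\le\tfrac23\kappa(X)+k.
\]
\end{lem}

\begin{proof}
If $\kappa(X)\le1$, we let $S',T',U$ be empty, so that $Z=\emptyset$. Otherwise, let $X$ be tight for $(S,T)$. Then $|T|=\kappa(X)\ge2$.

A branch decomposition of width at most $k$ has an edge with at least $|T|/3$ elements of $T$ on each side. Indeed, otherwise we could direct every edge towards the side with more than $2|T|/3$ elements of $T$, and neither a leaf nor an inner node could be a sink. Let $Z_0$ be a side of such an edge, let $Z_0$ be tight for $(S',T')$, and let $U:=T\cap Z_0$. By Lemma~\ref{lem:blocks}(1), we have $U\subseteq Z\subseteq Z_0$ and $\kappa(Z)=\kappa(Z_0)\le k$. In particular, $T\cap Z=T\cap Z_0$.

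The columns of $H[S,T\setminus Z]$ are independent, so $\kappa(X\cup Z)\ge|T\setminus Z|\ge\kappa(X)/3$. By submodularity,
\[
\kappa(X\cap Z)\le\kappa(X)+\kappa(Z)-\kappa(X\cup Z)\le\tfrac23\kappa(X)+k.
\]
The same argument applies to $\bar Z$.
\end{proof}

\section{Pins and Signatures}
\label{sec:sig}

In this section we attach strings to the subsets of a tight set. The string of a subset will determine its equivalence class, and it will be computable from the strings of its intersections with the blocks.

\subsection{Gluing Polynomials}

\begin{lem}\label{lem:glue}
Let $\ell\le N$, and let $Q\in\ZZ[s_1,\ldots,s_\ell,t_1,\ldots,t_\ell,y_0,y_1,z_0,z_1]$ have degree at most $N$. Suppose that the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item The submatrix of the Hessian of $Q$ with rows $s_1,\ldots,s_\ell,y_0,y_1$ and columns $t_1,\ldots,t_\ell,z_0,z_1$ has rank at most $\ell$.
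\item Setting $y_0=y_1=z_0=z_1=1$ in $\det(\partial_{s_i}\partial_{t_j}Q)_{i,j\in[\ell]}$ leaves a nonzero polynomial $\Delta(s,t)$.
\end{enumerate}
Then $Q$ can be computed from $N$, $\ell$, and the two restrictions $Q|_{z_0=z_1=1}$ and $Q|_{y_0=y_1=1}$. The time needed is $N^{O(\ell+1)}$ times a polynomial in the bit length of the coefficients of $Q$.
\end{lem}

\begin{proof}
We expand all polynomials in powers of $y_0-1,y_1-1,z_0-1,z_1-1$, with coefficients in $\ZZ[s,t]$. The \emph{order} of a term is its total degree in these four expressions, and $[F]_d$ is the part of $F$ of order $d$. A term is \emph{mixed} if it is divisible by $(y_a-1)(z_b-1)$ for some $a,b\in\{0,1\}$. The two restrictions give all terms of $Q$ that are not mixed. In particular, they give all terms of order at most $1$, and they give $\Delta$.

Suppose that we know $Q':=\sum_{i\le d+1}[Q]_i$ for some $d\ge0$. Fix $a,b\in\{0,1\}$, and for a polynomial $F$ let
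\[
D(F):=\det\begin{pmatrix}
(\partial_{s_i}\partial_{t_j}F)_{i,j}&(\partial_{s_i}\partial_{z_b}F)_i\\[2pt]
(\partial_{y_a}\partial_{t_j}F)_j&\partial_{y_a}\partial_{z_b}F
\end{pmatrix}.
\]
Passing from $Q'$ to $Q$ changes the lower right entry by terms of order at least $d$. It changes all other entries by terms of order at least $d+1$. The cofactor of the lower right entry has $\Delta$ as its part of order $0$. Since $D(Q)=0$ by (i), we obtain
\[
0=[D(Q)]_d=[D(Q')]_d+\Delta\cdot\partial_{y_a}\partial_{z_b}[Q]_{d+2}.
\]
By (ii), we can solve this for $\partial_{y_a}\partial_{z_b}[Q]_{d+2}$. The four choices of $a,b$ yield all mixed terms of order $d+2$, and hence $[Q]_{d+2}$.

After at most $N$ steps we know $Q$. Each step evaluates four determinants of size $\ell+1$ and carries out four exact divisions, on polynomials of degree at most $(\ell+1)N$ in $2\ell+4$ variables. The coefficients do not grow from step to step, because $Q'$ is always a truncation of $Q$.
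\end{proof}

\subsection{A Definable Base Point}

For a tuple $\bar f=(f_1,\ldots,f_\ell)$ of edges, let $\mu_{\bar f}(v)$ be the number of indices $i$ with $v\in f_i$. The \emph{base point} of $\bar f$ is the vector $b\in\NN^V$ with
\[
b_v:=\theta^{\mu_{\bar f}(v)},\qquad\text{where }\theta:=N^{2\ell}+1.
\]
A \emph{pin} is a triple $(S,T,\bar f)$, where $S,T$ are $\ell$-tuples of vertices with $2\ell$ distinct entries, $\bar f\in E^\ell$, and $\det H[S,T]$ does not vanish at the base point of $\bar f$. In particular, $(S,T)$ is then a base pair.

\begin{lem}\label{lem:pin}
Every base pair $(S,T)$ extends to a pin $(S,T,\bar f)$.
\end{lem}

\begin{proof}
Let $S=(u_1,\ldots,u_\ell)$ and $T=(v_1,\ldots,v_\ell)$. For distinct $u,v$, the polynomial $x_ux_v\partial_u\partial_vP$ is the sum of all $x^e$ with $u,v\in e$. Hence
\[
F:=x^{S\cup T}\det H[S,T]=\sum_{\pi}\sgn(\pi)\sum_{\substack{\bar f\in E^\ell\\ u_i,v_{\pi(i)}\in f_i\text{ for all }i}}\ \prod_{v\in V}x_v^{\mu_{\bar f}(v)},
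\]
where $\pi$ ranges over the permutations of $[\ell]$. This is a nonzero integer polynomial, and the absolute values of its coefficients sum to at most $\ell!\,|E|^\ell<\theta$.

Among the exponent vectors that have a nonzero coefficient in $F$, choose $\mu=\mu_{\bar f}$ of maximum Euclidean norm. Every other such vector $\nu$ satisfies
\[
2\langle\mu,\nu\rangle=\|\mu\|^2+\|\nu\|^2-\|\mu-\nu\|^2<2\|\mu\|^2.
\]
At the base point of $\bar f$, the monomial with exponent $\nu$ has the value $\theta^{\langle\mu,\nu\rangle}\le\theta^{\|\mu\|^2-1}$. So the term with exponent $\mu$ is larger in absolute value than all other terms together, and $F$ does not vanish there.
\end{proof}

\subsection{Composing Signatures}

Fix a pin $p=(S,T,\bar f)$ of length $\ell$ with base point $b$, and let $R:=V\setminus(S\cup T)$. For $Y\subseteq A\subseteq R$, we define a polynomial $F_{A,Y}\in\ZZ[s,t,y_0,y_1]$. It arises from $P$ by renaming the variables of the $i$th entries of $S$ and $T$ to $s_i$ and $t_i$, and substituting
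\[
x_v\mapsto\begin{cases}
b_vy_1&\text{if }v\in Y,\\
b_vy_0&\text{if }v\in A\setminus Y,\\
b_v&\text{if }v\in R\setminus A.
\end{cases}
\]
With $b^Y:=\prod_{v\in Y}b_v$, the \emph{signature} of $Y$ in $A$ is
\[
\sig_p(A,Y):=\big(|Y|,\;b^Y,\;F_{A,Y}\big).
\]
It contains no names of vertices or edges. As $F_{A,Y}$ has at most $|E|$ terms, we can write the signature, together with $\ell$, as a string of length polynomial in $N$.

\begin{lem}\label{lem:read}
Let $Y\subseteq A\subseteq R$.
\begin{enumerate}
\item The signature $\sig_p(A,Y)$ determines whether $Y$ is a trace on $A$.
\item For each $Y_0\subseteq S\cup T$, the signature $\sig_p(R,Y)$ determines $m(Y\cup Y_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
An edge $e$ contributes a term with a positive coefficient to $F_{A,Y}$. This term has degree $|Y|$ in $y_1$ and degree $0$ in $y_0$ if and only if $e\cap A=Y$. This proves (1). If $A=R$, the term of such an edge is $b^Yy_1^{|Y|}$ times the monomial in $s,t$ that represents $e\cap(S\cup T)$. So $m(Y\cup Y_0)$ is a coefficient of $F_{R,Y}$ divided by $b^Y$.
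\end{proof}

\begin{lem}[Composition Lemma]\label{lem:comp}
There is a partial operation $\star$ on signatures, computable in time $N^{O(\ell+1)}$ from $N$ and its two arguments alone, with the following property. If $X$ is tight for $(S,T)$, and $Y\subseteq A\subseteq X\setminus S$ and $Z\subseteq B\subseteq\bar X\setminus T$, then
\[
\sig_p(A\cup B,Y\cup Z)=\sig_p(A,Y)\star\sig_p(B,Z).
\]
\end{lem}

\begin{proof}
The first components are added and the second components are multiplied. For the third, let $Q$ be defined like $F_{A,Y}$, except that we substitute $b_vz_1$ for $v\in Z$ and $b_vz_0$ for $v\in B\setminus Z$. Then
\[
Q|_{z_0=z_1=1}=F_{A,Y}(s,t,y_0,y_1),\qquad Q|_{y_0=y_1=1}=F_{B,Z}(s,t,z_0,z_1).
\]
By the chain rule, the matrix in Lemma~\ref{lem:glue}(i) arises from $H[X,\bar X]$ by applying the substitution and taking linear combinations of rows and of columns. So its rank is at most $\kappa(X)=\ell$. Condition (ii) holds because $p$ is a pin: the value of $\det H[S,T]$ at $b$ is a value of $\Delta$. Hence we can compute $Q$. Setting $z_0:=y_0$ and $z_1:=y_1$ gives $F_{A\cup B,Y\cup Z}$.
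\end{proof}

\subsection{Names and Profiles}

A \emph{pinned set} is a pair $\xi=(X,p)$, where $p=(S,T,\bar f)$ is a pin and $X$ is tight for $(S,T)$. By Lemma~\ref{lem:pin}, every set can be pinned. For $Y\subseteq X$, we let
\[
\code_\xi(Y):=\big(I,\;\sig_p(X\setminus S,Y\setminus S)\big),
\]
where $I\subseteq[\ell]$ is the set of positions at which the entry of $S$ lies in $Y$.

\begin{lem}\label{lem:code}
If $\code_\xi(Y)=\code_\xi(Y')$, then $Y\equiv_XY'$.
\end{lem}

\begin{proof}
Let $Z\subseteq\bar X$. By the Composition Lemma with $A=X\setminus S$ and $B=\bar X\setminus T$, the sets $(Y\cup Z)\cap R$ and $(Y'\cup Z)\cap R$ have the same signature in $R$. Furthermore, $Y\cup Z$ and $Y'\cup Z$ agree on $S\cup T$. By Lemma~\ref{lem:read}(2), $m(Y\cup Z)=m(Y'\cup Z)$.
\end{proof}

For a trace $Y$ on $X$, let $\nm_\xi(Y)$ be the lexicographically least code of a trace equivalent to $Y$. By Lemma~\ref{lem:code},
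\begin{equation}\label{eq:name}
\nm_\xi(Y)=\nm_\xi(Y')\iff Y\equiv_XY'.
\end{equation}
The \emph{profile} of $\xi$ is
\[
\Prof(\xi):=\big\{(Y,\nm_\xi(Y))\;\big|\;Y\text{ is a trace on }X\big\}.
\]
A \emph{copy} of $\xi$ consists of the number $|X|$ and the image of $\Prof(\xi)$ under some bijection from $X$ to $[|X|]$, applied to the first components. It is a string of length polynomial in $N$. Note that a copy does not record the positions of the vertices of $S$ or the values of the base point. This is what will allow us to discard a pin when we pass to a smaller set.

\section{Constructing Canonical Copies}
\label{sec:canon}

We compute copies of larger sets from copies of smaller ones by two rules. The first combines two arbitrary sets.

\begin{lem}[Union Rule]\label{lem:union}
Let $\xi,\xi_1,\xi_2$ be pinned sets with underlying sets $X,X_1,X_2$, where $X$ is the disjoint union of $X_1$ and $X_2$. A copy of $\xi$ can be computed in polynomial time from copies of $\xi_1$ and $\xi_2$ and the set
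\[
\tau:=\big\{\big(\nm_{\xi_1}(e\cap X_1),\,\nm_{\xi_2}(e\cap X_2),\,\nm_\xi(e\cap X)\big)\;\big|\;e\in E\big\}.
\]
\end{lem}

\begin{proof}
We claim that $\Prof(\xi)$ consists of the pairs $(Y_1\cup Y_2,a)$ with $(Y_i,a_i)\in\Prof(\xi_i)$ and $(a_1,a_2,a)\in\tau$. Every element of the profile clearly has this form. Conversely, let $e$ witness that $(a_1,a_2,a)\in\tau$. Then $Y_i\equiv_{X_i}e\cap X_i$ by \eqref{eq:name}, and $Y_1\cup Y_2\equiv_Xe\cap X$ by Lemma~\ref{lem:cong}. So $Y_1\cup Y_2$ is a trace with name $a$.

We apply this description to the two copies, after shifting the vertices of the second by $|X_1|$.
\end{proof}

The second rule combines any number of blocks. Let $\xi=(X,p)$ be a pinned set, where $p=(S,T,\bar f)$ has length $\ell$, and let $C\subseteq X$ be a block of $(S,T)$. A \emph{record} for $C$ consists of the height of $C$, a copy of some pinned set $\eta=(C,p')$, and the set
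\[
\tau_C:=\big\{\big(\nm_\eta(e\cap C),\,\sig_p(C,e\cap C)\big)\;\big|\;e\in E\big\}.
\]
The pin $p'$ need not be related to $p$ in any way.

\begin{lem}[Block Rule]\label{lem:chain}
A copy of $\xi$ can be computed in time $N^{O(\ell+1)}$ from $N$, the signature $\sig_p(\emptyset,\emptyset)$, a multiset consisting of one record for each block in $X$, and the set
\[
\tau:=\big\{\big(\code_\xi(e\cap X),\,\nm_\xi(e\cap X)\big)\;\big|\;e\in E\big\}.
\]
\end{lem}

\begin{proof}
We sort the records by height, and lexicographically within each height. Let $C_1,\ldots,C_q$ be a matching enumeration of the blocks, and let $A_j:=C_1\cup\ldots\cup C_j$. We number the vertices of $X$ as follows: first those of $S$, in their given order, and then those of $C_1,\ldots,C_q$, according to the bijections that underlie the copies. The algorithm does not know this numbering. It does know all traces on each $C_j$ in terms of it, together with their names, and it uses nothing else about the vertices.

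For a trace $Y$ on $C_j$, let $\sigma_j(Y)$ be the least signature that is paired with the name of $Y$ in $\tau_{C_j}$. By \eqref{eq:name}, there is a set $Y^*\equiv_{C_j}Y$ with $\sigma_j(Y)=\sig_p(C_j,Y^*)$. The sets $S\cup A_j$ are tight by Lemma~\ref{lem:blocks}(2). Hence for all traces $Y_1,\ldots,Y_j$ on $C_1,\ldots,C_j$, the Composition Lemma gives
\begin{equation}\label{eq:product}
\sig_p(A_j,Y_1^*\cup\ldots\cup Y_j^*)=\sig_p(\emptyset,\emptyset)\star\sigma_1(Y_1)\star\cdots\star\sigma_j(Y_j),
\end{equation}
evaluated from left to right. By Lemma~\ref{lem:read}(1), this signature tells us whether $Y_1^*\cup\ldots\cup Y_j^*$ is a trace on $A_j$. By Lemma~\ref{lem:cong}, that is the case if and only if $Y_1\cup\ldots\cup Y_j$ is one.

We can therefore list, for $j=0,\ldots,q$, all traces on $A_j$ together with the signatures \eqref{eq:product}. To get from $j-1$ to $j$, we combine each trace on $A_{j-1}$ with each trace on $C_j$ and discard the unions that are not traces. Every list has at most $|E|$ entries, so we evaluate $\star$ at most $q|E|^2$ times.

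Finally, let $Y=Y_1\cup\ldots\cup Y_q$ be in the last list, with signature $\sigma$, and let $Y_0\subseteq S$ have the set of positions $I$. Then $(I,\sigma)$ is the code of $Y_0\cup Y_1^*\cup\ldots\cup Y_q^*$, which is $\equiv_X$-equivalent to $Y_0\cup Y$. By Lemma~\ref{lem:code}, the set $Y_0\cup Y$ is a trace on $X$ if and only if $\tau$ contains a pair $((I,\sigma),a)$, and then $a$ is its name. Every trace on $X$ has the form $Y_0\cup Y$, so we obtain the whole profile.
\end{proof}

It remains to arrange the two rules into a program with few variables.

\begin{theo}[Canonisation Theorem]\label{theo:canon}
For every $k\ge1$ there is a program with $O(k)$ variables and running time $N^{O(k)}$ that, given a hypergraph $G$, either fails or outputs a hypergraph on $[|V|]$ isomorphic to $G$. If $\hw(G)\le k$, it does not fail.
\end{theo}

\begin{proof}
Let $K:=16k$. We split the proof into four steps.

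\medskip\noindent\textit{Step 1: The pieces.}
A set is \emph{basic} if it is $V$, a singleton, or a block of a base pair of length at most $K$. A \emph{splitter} is a set $\cl(S',T',U)$ or its complement, where $(S',T')$ is a base pair of length at most $k$ and $|U|\le2K+1$. In particular, $V$ is a splitter. A \emph{piece} is a nonempty set
\[
(C\setminus O)\cap Z_1\cap Z_2,
\]
where $C$ is basic, $|O|\le1$, and $Z_1,Z_2$ are splitters. By Lemma~\ref{lem:blocks}, every piece $X$ satisfies $\kappa(X)\le2K+1+2k\le35k$.

A \emph{state} is a pinned set whose underlying set is a piece. It can be specified by a tuple of $O(k)$ vertices and edges, together with a tag that gives the lengths of the constituent tuples and says which cases of the definitions apply. There are $k^{O(1)}$ tags, and we keep a separate table for each. One state may have many specifications.

\medskip\noindent\textit{Step 2: The computation.}
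In stage $0$, every state whose piece is a singleton receives its unique copy. In each of the stages $1,\ldots,4|V|$, every state $\xi=(X,p)$ that has no copy yet collects the following candidates.
\begin{itemize}
\item For any two states that already have copies and whose pieces partition $X$, it collects the result of the Union Rule.
\item Suppose that every block of the base pair of $p$ that lies in $X$ is the piece of a state that already has a copy. Then for each block we take the least of the records formed from such states and their copies, and $\xi$ collects the result of the Block Rule.
\end{itemize}
If there is a candidate, $\xi$ receives the lexicographically least one. By Lemmas~\ref{lem:union} and~\ref{lem:chain}, whatever a state receives is a copy of it. This does not depend on the width of $G$.

The set $V$ with the empty pin is a state. If it has no copy at the end, the program fails. Otherwise, its copy lists the vertex sets $Y$ of all edges. The name of $Y$ is the code of a set of the same multiplicity, so it yields $m(Y)$ by Lemma~\ref{lem:read}(2). The program outputs the resulting hypergraph.

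\medskip\noindent\textit{Step 3: The number of variables.}
Given $S,T,\bar f$, each entry of $H[S,T]$ at the base point is a sum over edges of a product over vertices. So pins can be recognised with $O(1)$ further variables. By Lemma~\ref{lem:pin}, base pairs of length $\ell$ can be recognised by quantifying over $\ell$ edges. Only lengths up to $35k+1$ occur. From this we obtain the arcs, blocks, heights, and sets $\cl(S,T,U)$, and we can test tightness by Lemma~\ref{lem:blocks}(1). Thus $O(k)$ variables suffice to recognise the specifications of states and the vertices of their pieces.

The signature of a trace is again computed by sums over edges and products over vertices. We have $e\cap X\equiv_Xe'\cap X$ if and only if
\[
m\big((e\cap X)\cup(f\setminus X)\big)=m\big((e'\cap X)\cup(f\setminus X)\big)\quad\text{for all }f\in E.
\]
Hence codes, names, and the sets $\tau$ and $\tau_C$ require $O(1)$ variables beyond those for the states involved.

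The Union Rule involves three states at a time. For the Block Rule, we compute for each $v\in X\setminus S$ the least record of the block of $v$, which involves two states at a time. Aggregating over $v$ lists the record of each block $C$ exactly $|C|$ times. As $|C|$ is part of the record, we recover the multiset with one record per block.

The algorithms of the two rules act on strings only, so they are entrywise operations. Altogether, we use $O(k)$ variables and time $N^{O(k)}$.

\medskip\noindent\textit{Step 4: Completeness.}
Suppose that $\hw(G)\le k$. Call a piece \emph{solved} once all states with this piece have a copy. We prove by induction on $|C|$ that every basic set $C$ is solved by stage $4(|C|-1)$. For $C=V$, this completes the proof.

Singletons are solved in stage $0$. Let $|C|\ge2$ and $v\in C$. Then $\kappa(C\setminus\{v\})\le2K+1$. We apply Lemma~\ref{lem:split} to $C\setminus\{v\}$. On both resulting sets, $\kappa$ is at most $\frac23(2K+1)+k\le2K+1$, and we apply the lemma again to each of them. Disregarding empty sets, we obtain a partition of $C\setminus\{v\}$ into at most four pieces $X$ with
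\[
\kappa(X)\le\tfrac49(2K+1)+\tfrac53k=\frac{143k+4}{9}<K+1.
\]
So every pin for such a piece $X$ has length at most $K$, and its blocks in $X$ are basic sets smaller than $C$. They are solved by stage $4(|C|-2)$. One stage later, the Block Rule has solved $X$. The intermediate sets of the partition are pieces as well, and every piece can be pinned. Thus the Union Rule solves $C\setminus\{v\}$ within two more stages, and $C$ within a third.
\end{proof}

\begin{theo}\label{theo:main}
There is a constant $c$ such that the following hold for every $k\ge1$.
\begin{enumerate}
\item Every hypergraph of Hessian width at most $k$ is identified by $\LC^{ck}$.
\item $\FPC$ defines canonisation and captures polynomial time on the class of hypergraphs of Hessian width at most $k$.
\end{enumerate}
In particular, $\FPC$ captures polynomial time on every class of hypergraphs of bounded rank width.
\end{theo}

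\begin{proof}
Choose $c$ such that the program of Theorem~\ref{theo:canon} has at most $ck$ variables. Let $\hw(G)\le k$, and let $G'$ satisfy the same $\LC^{ck}$-sentences as $G$. Then $G'$ is a hypergraph, and by Lemma~\ref{lem:prog} the program has the same output on both. This output is isomorphic to $G$ and to $G'$, which proves (1). Assertion (2) follows from the second part of Lemma~\ref{lem:prog}, and the final assertion from Corollary~\ref{cor:equiv}.
\end{proof}

\begin{rem}
The linear bound in (1) is optimal. Cai, F\"urer, and Immerman~\cite{cfi92} constructed $n$-vertex graphs whose identification needs $\Omega(n)$ variables. The same is true of their incidence graphs, because a variable for an edge can be simulated by two variables for vertices. The Hessian width of these graphs is at most $n$.
\end{rem}

\section{Relational Structures}
\label{sec:rel}

Fix a nonempty finite relational vocabulary with positive arities. We number the argument positions of all its relation symbols consecutively by $1,\ldots,r$, and let $L:=\{0,\ldots,r\}$. With a structure $\KA$ on a universe $A$ we associate a hypergraph $G(\KA)$ on $A\times L$. It has the following edges:
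\begin{itemize}
\item $\{(a_1,j_1),\ldots,(a_d,j_d)\}$, for each tuple $(a_1,\ldots,a_d)$ of a relation whose argument positions are $j_1,\ldots,j_d$;
\item $\{a\}\times L$, for each $a\in A$;
\item $2j+2$ parallel edges $\{(a,j)\}$, for each $(a,j)\in A\times L$.
\end{itemize}
We let $\hw(\KA):=\hw(G(\KA))$. In the next lemma, MSO transductions may use copying, set parameters, and modular counting; see~\cite{coueng12}.

\begin{lem}\label{lem:mso}
For every MSO transduction from trees to relational structures, the structures in its image have bounded Hessian width.
\end{lem}

\begin{proof}
We use the usual normal form~\cite{coueng12}: encode the input as a rooted binary tree, store the parameters in its labels, and attach new leaves for the copies. Then the universe of an output $\KA$ is a set of leaves of a labelled binary tree, and its relations are defined by fixed formulas. Replace each of these leaves $a$ by a fixed labelled tree with leaf set $\{a\}\times L$. The multiplicities in $G(\KA)$ are at most $2r+3$, and each statement $m(Y)=j$ is expressed by a fixed formula with the free set variable $Y$.

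Hence a fixed deterministic bottom-up tree automaton, with $h$ states say, computes $m(Y)$ from the tree in which $Y$ is marked. Let $X$ be the set of vertices of $G(\KA)$ below some node. The row of $Y\subseteq X$ in $M_X$ only depends on the state that the automaton reaches at this node. By Lemma~\ref{lem:compare}, $\kappa(X)\le\rk_\QQ(M_X)\le h$. Pruning the tree to the vertices of $G(\KA)$ and suppressing nodes of degree $2$ yields a branch decomposition of width at most $h$.
\end{proof}

\begin{theo}\label{theo:rel}
For every fixed vocabulary, the structures of Hessian width at most $k$ are identified by $\LC^{O(k)}$, and $\FPC$ defines canonisation on them. In particular, $\FPC$ captures polynomial time on the image of every MSO transduction of trees.
\end{theo}

\begin{proof}
From any hypergraph isomorphic to $G(\KA)$, we can recover a structure isomorphic to $\KA$ in polynomial time. The multiplicity of $\{(a,j)\}$ is $2j+2$ or $2j+3$, which reveals $j$ and the unary relations. The sets $\{a\}\times L$ are the edges of size at least $2$ that contain a vertex with $j=0$. The remaining edges of size at least $2$ give the other relations.

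Moreover, $G(\KA)$ is obtained from $\KA$ by a first-order interpretation with copying, in which each element is represented by a tuple of bounded length. Translating formulas along such an interpretation multiplies the number of variables by a constant and preserves $\FPC$-definability. The assertions now follow from Theorem~\ref{theo:main} and Lemma~\ref{lem:mso}.
\end{proof}

\section{Conclusions}

On structures of bounded width, counting logic suffices for isomorphism testing and for expressing all polynomial time properties, whatever the arity. The number of variables is linear in the Hessian width. We have not tried to optimise the constant, which is much larger than the constant $3$ known for graphs. We also do not know whether the doubly exponential bound in Lemma~\ref{lem:compare} is close to the truth.

We use characteristic $0$ to recover a polynomial from its derivatives, and positive coefficients to recognise traces. For graphs, our bound is therefore linear in the rank width over $\QQ$, whereas that of~\cite{groneu23} is linear in the rank width over $\mathbb F_2$, which may be smaller. It would be interesting to have a Composition Lemma over every field.

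The larger question is how far $\FPC$ reaches on dense classes of unbounded width. The natural counterpart of Grohe's theorem would be a capturing result for all graph classes that exclude a vertex-minor. Our argument does not give this, since Lemma~\ref{lem:split} fails in the presence of a tangle of large order. The Union Rule and the Block Rule, however, are valid in all hypergraphs, and they may be useful for the cuts of low order in such a proof.

\end{document}
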